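\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lf}{\lfloor}
\newcommand{\rf}{\rfloor}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\title[Sharp Berry-Esseen bounds for conditioned walks]{Sharp Berry-Esseen bounds for random walks conditioned to stay positive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random walk, exit time, overshoot, Rayleigh distribution, Berry-Esseen inequality}
\subjclass{Primary 60G50; Secondary 60G40, 60F05}

\begin{document}

\begin{abstract}
We find the exact rate at which a centred random walk with finite variance, conditioned to stay positive, approaches the Rayleigh law. Up to absolute constants, the Kolmogorov distance equals the truncated Lyapunov ratio as soon as this ratio is small. In particular, the Berry-Esseen bound is linear in the third absolute moment, and the rate $n^{-1/2}$ holds if and only if this moment is finite. The upper bound is proved in a non-uniform form and for all starting points. It confirms two conjectures of Denisov, Tarasov and Wachtel.
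\end{abstract}

\maketitle

\section{Introduction}
Let $X,X_1,X_2,\ldots$ be independent and identically distributed, with $\E X=0$ and $\E X^2=\sigma^2\in(0,\infty)$. Put $S_0=0$, $S_n=X_1+\ldots+X_n$ and
\[
\tau_x:=\inf\{n\ge1:x+S_n\le0\},\quad x\ge0.
\]
The classical Berry-Esseen inequality bounds the distance between the distribution function of $S_n/(\sigma\sqrt n)$ and the standard normal distribution function $\Phi$ by a multiple of $\beta/\sqrt n$, where $\beta:=\E|X|^3/\sigma^3$ is the Lyapunov ratio.

Given $\{\tau_0>n\}$, the rescaled walk converges to the Brownian meander, see Iglehart~\cite{Iglehart} and Bolthausen~\cite{Bolthausen}. Hence
\[
\Delta_n:=\sup_{v\ge0}\left|\pr\left(\frac{S_n}{\sigma\sqrt n}\ge v\,\Big|\,\tau_0>n\right)-e^{-v^2/2}\right|\to0.
\]
Grama and Xiao~\cite{GX} obtained a polynomial rate under a moment of order $2+\delta$. Denisov, Tarasov and Wachtel~\cite{DTW24} proved that $\Delta_n\le A\beta^3/\sqrt n$, with the same bound for the relative error in the asymptotics of $\pr(\tau_0>n)$. In~\cite{DTW26} they extended these estimates to all starting points, again with $\beta^3$ for general increments, and conjectured that the first power of $\beta$ is the right one.

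Our main result identifies the order of $\Delta_n$ for every law with finite variance. It is stated in terms of the truncated Lyapunov ratio
\[
L_n:=\E\left[\frac{X^2}{\sigma^2}\min\left\{1,\frac{|X|}{\sigma\sqrt n}\right\}\right],
\]
which always tends to zero.

\begin{theorem}\label{thm:main}
There is an absolute constant $A$ such that
\begin{equation}\label{eq:upper}
\Delta_n\le AL_n\le A\frac{\E|X|^3}{\sigma^3\sqrt n}\quad\text{for all }n\ge1
\end{equation}
and
\begin{equation}\label{eq:lower}
\Delta_n\ge L_n/A\quad\text{whenever }L_n\le1/A.
\end{equation}
Furthermore, for all $n\ge1$,
\begin{equation}\label{eq:tail}
\left|\frac{\pr(\tau_0>n)}{\sqrt{2/\pi}\,\E|S_{\tau_0}|/(\sigma\sqrt n)}-1\right|\le A\frac{\E|X|^3}{\sigma^3\sqrt n}.
\end{equation}
\end{theorem}

Since $\sqrt nL_n\uparrow\beta\in[1,\infty]$, the theorem gives
\[
\beta/A\le\liminf_{n\to\infty}\sqrt n\Delta_n\le\sup_{n\ge1}\sqrt n\Delta_n\le A\beta .
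\]
So the linear dependence on $\beta$ is sharp for each individual law, and $\Delta_n=O(n^{-1/2})$ if and only if $\E|X|^3<\infty$. For unconditioned sums the analogue of \eqref{eq:upper} goes back to Osipov~\cite{Osipov}. The analogue of \eqref{eq:lower} is false, as normal increments show; see Hall and Barbour~\cite{HB} for lower bounds in that setting. Some restriction on $n$ is needed in \eqref{eq:lower}, because $\Delta_1=0$ if $X/\sigma$ has the Rayleigh law given $\{X>0\}$. We do not obtain a numerical value for $A$.

We shall deduce \eqref{eq:upper} from an inequality that covers all starting points and improves in the zones of both large and lower deviations. From now on we normalise the walk so that $\sigma=1$. Define
\[
L(r):=\E\big[X^2\min\{1,|X|/r\}\big],\qquad \rho:=\min\{r>0:L(r)\le1/20\}.
\]
Then $L_n=L(\sqrt n)$, $L(r)\le\beta/r$ and $\rho\le20\beta$. Let $\ph_t$ be the centred normal density with variance $t$, and put
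\begin{gather*}
q_t(x,y):=\ph_t(y-x)-\ph_t(y+x),\\
\Psi_t(x,y):=\int_y^\infty q_t(x,z)dz=\Phi\Big(\frac{y+x}{\sqrt t}\Big)-\Phi\Big(\frac{y-x}{\sqrt t}\Big).
\end{gather*}
Thus $q_t$ is the transition density of Brownian motion killed at zero. If this process starts at $u$ and is conditioned to survive up to time $1$, then its endpoint has the distribution function
\[
G(u,v):=1-\frac{\Psi_1(u,v)}{\Psi_1(u,0)},\qquad G(0,v):=1-e^{-v^2/2}.
\]

\begin{theorem}\label{thm:nonunif}
There is an absolute constant $A$ such that, for all $n\ge1$, $u,v\ge0$ and $x=u\sqrt n$,
\begin{multline}\label{eq:nonunif}
\left|\pr\left(\frac{x+S_n}{\sqrt n}\le v\,\Big|\,\tau_x>n\right)-G(u,v)\right|\\
\le A\Big(1+\frac{\rho^2}{n}\Big)\frac{L\big(\sqrt n(1+|u-v|)\big)}{(1+|u-v|)^2}\min\Big\{1,v+\frac{\rho}{\sqrt n}\Big\}.
\end{multline}
Moreover, the left hand side never exceeds $AL_n$, and for $n\ge\beta^2$ it is at most
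\[
A\frac{\beta}{\sqrt n}\,\frac{\min\{1,v+\beta/\sqrt n\}}{(1+|u-v|)^3}.
\]
\end{theorem}

Put $w(x):=\E|x+S_{\tau_x}|$ and $V(x):=\E|S_{\tau_x}|=x+w(x)$. The proof of Theorem~\ref{thm:nonunif} also gives Theorem~1 of~\cite{DTW26} with $\beta$ in place of $\beta^3$, which is the conjecture mentioned above.

\begin{corollary}\label{cor:diffusion}
There is an absolute constant $A$ such that, for all $n\ge1$ and $x,y\ge0$,
\[
\big|\pr(x+S_n\ge y,\tau_x>n)-\Psi_n(x,y)-2w(x)\ph_n(y)\big|\le A\frac{\beta\,V(x)}{\sqrt n(x+\sqrt n)}.
\]
\end{corollary}

The function $V$ is harmonic for the killed walk. The corresponding Doob transform, $\pr_x^{(h)}(B)=\E[V(x+S_n);B,\tau_x>n]/V(x)$ for events $B$ determined by the first $n$ steps, describes the walk conditioned to stay positive forever. Hong and Sun~\cite{HS} studied the rate of convergence under this measure. For $x=0$ their argument and the result of~\cite{DTW24} give the rate $\beta^3n^{-1/2}\log n$, and it was conjectured in~\cite{DTW24} that the logarithm is superfluous. This is true, for all starting points.

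\begin{corollary}\label{cor:doob}
There is an absolute constant $A$ such that, for all $n\ge1$, $u,v\ge0$ and $x=u\sqrt n$,
\[
\left|\pr_x^{(h)}\left(\frac{x+S_n}{\sqrt n}\le v\right)-\int_0^v\frac zu\,q_1(u,z)dz\right|\le AL_n\le A\frac{\beta}{\sqrt n}.
\]
For $u=0$ the integrand is understood as $\sqrt{2/\pi}\,z^2e^{-z^2/2}$.
\end{corollary}

Let us describe the approach. From~\cite{DTW24} we take the generalised reflection principle. It amounts to stopping at $\tau_x$ the martingale $F_{n-k}(x+S_k)$, where
\begin{equation}\label{eq:F}
F_j(z):=\pr(z+S_j>y)-\pr(z+S_j<-y).
\end{equation}
In~\cite{DTW24,DTW26} the resulting terms are estimated through probabilities of unit intervals, and every such estimate costs a factor $\beta$. We work instead on the scale $\rho$. Above this scale all the bounds we need hold with absolute constants, and a jump shorter than $\rho$ produces an overshoot of at most $\rho$. For starting points near the boundary we also replace $F_{n-k}$, $k\le n/2$, by its Brownian counterpart and use Lindeberg's method. No smoothing variable is then needed. This is done in Section~\ref{sec:upper}.

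The lower bound is proved in Section~\ref{sec:lower}. The idea is that, to first order, long jumps and overshoots both push the conditional mean of $S_n$ below $\sqrt{\pi n/2}$, so their effects cannot cancel. If both effects are negligible, then either the walk is skewed or it is close to a lattice walk. Each of these properties is visible in $\Delta_n$.

\section{Proof of the upper bounds}\label{sec:upper}
The letters $C$ and $c$ denote positive absolute constants. In this section the constants in $O(\cdot)$ are absolute too. For a fixed $x\ge0$ we write
\begin{gather*}
\tau=\tau_x,\qquad Z_k=x+S_k,\qquad \xi=-Z_\tau,\\
\mu_k(R)=\pr(Z_k\le R,\tau>k),\qquad p=\min\{1,V(x)/\sqrt n\}.
\end{gather*}
Note that $0\le\xi\le|X_\tau|$ and $Z_{\tau-1}\le|X_\tau|$. A hat marks quantities related to the walk with increments $-X_k$, which has the same $L$ and $\rho$.

\subsection{Estimates for the unconditioned walk.}
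The function $L$ is continuous and non-increasing, and $rL(r)$ is non-decreasing. For $r\ge1/2$ we have $rL(r)\ge\frac12\E[X^2;|X|\ge\frac12]\ge\frac38$. Hence $L(\rho)=1/20$, $\rho>7$ and
\begin{equation}\label{eq:rho}
\min\{1,\rho/r\}\le20L(r),\quad r>0.
\end{equation}
Put $\eps(r):=L(r)/r^2$, so that $\pr(|X|\ge r)\le\eps(r)$. For a given $n$ we define the weight $\theta$ by
\[
n\,\eps(\sqrt n+|d|)=L_n\theta(d),\quad d\in\R.
\]
The monotonicity properties of $L$ imply that
\begin{equation}\label{eq:theta}
\begin{gathered}
(1+|d|/\sqrt n)^{-3}\le\theta(d)\le(1+|d|/\sqrt n)^{-2},\\
\theta(d')\le K^3\theta(d)\quad\text{if } K\ge1\text{ and }\sqrt n+|d|\le K(\sqrt n+|d'|).
\end{gathered}
\end{equation}
They also show that changing $n$ by a bounded factor changes $L_n$, $\theta$ and $p$ by bounded factors. We shall often use these facts without comment.

We need the non-uniform inequality of Bikelis~\cite{Bikelis}, see also Chen and Shao~\cite{CS}:
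\begin{equation}\label{eq:bikelis}
\big|\pr(S_k\le z)-\Phi(z/\sqrt k)\big|\le Ck\,\eps(\sqrt k+|z|),\quad k\ge1,\ z\in\R.
\end{equation}
Let $\psi(\omega):=\E e^{i\omega X}$. Since $|\psi(\omega)-1+\omega^2/2|\le\omega^2L(1/|\omega|)$, we have
\begin{equation}\label{eq:psi}
|\psi(\omega)|\le e^{-\omega^2/4},\quad|\omega|\le1/\rho.
\end{equation}
Esseen's bound for concentration functions, see~\cite[Chapter III]{Petrov}, then gives
\begin{equation}\label{eq:conc}
\sup_z\pr(S_k\in[z,z+R])\le CR\int_{-1/R}^{1/R}|\psi(\omega)|^kd\omega\le\frac{CR}{\sqrt k},\quad R\ge\rho,\ k\ge1.
\end{equation}

The next lemma rests on an argument of Hoffmann-J{\o}rgensen~\cite{HJ}. Versions of it for killed walks appear in~\cite{DJ,DTW26}.

\begin{lemma}\label{lem:max}
For every stopping time $\eta\le n$ and every $d\in\R$,
\[
\pr\Big(\max_{k\le\eta}|S_k|\ge\frac{\sqrt n+|d|}{12}\Big)\le C\theta(d)\frac{\E\eta}{n}.
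\]
\end{lemma}
\begin{proof}
Let $h=(\sqrt n+|d|)/36$ and $T=\min\{k:|S_k|\ge h\}$. On the event in question either $|X_k|>h$ for some $k\le\eta$, or $T\le\eta$ and $\max_{k\le n}|S_{T+k}-S_T|\ge h$. By Wald's identity, $\pr(T\le\eta)\le\E\eta/h^2$. The strong Markov property and Kolmogorov's inequality now give the bound $\E\eta\,(\eps(h)+n/h^4)$. Both terms in brackets are at most $C\theta(d)/n$.
\end{proof}

\subsection{Exit time and overshoot.}
Our first lemma contains a version, for finite variance, of Mogulskii's inequality $w(x)\le C\beta$, see~\cite{Mogulskii}.

\begin{lemma}\label{lem:basic}
For all $x\ge0$ and $n\ge1$,
\begin{gather}
V(x)\le2(x+\rho),\qquad w(x)\le48(x+\rho)L(x+\rho),\label{eq:V}\\
\E[\tau\wedge n]\le8V(x)\max\{\sqrt n,\rho\}.\label{eq:Etau}
\end{gather}
If $n\ge\rho^2$, then
\begin{equation}\label{eq:basic}
w(x)\le48L_n(x+\sqrt n),\qquad\E[\tau\wedge n]\le8np,\qquad \frac{p}{136}\le\pr(\tau>n)\le8p.
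\end{equation}
\end{lemma}
\begin{proof}
By optional stopping, $U_n:=\E[Z_n;\tau>n]=x+\E[\xi;\tau\le n]$, so $U_n\uparrow V(x)$. Fix $R\ge\rho$ and define $\chi$ by $\chi(0)=0$ and $\chi'(z)=\min\{3R,(2R-z)^+\}$. This function is concave, it is non-negative on $[0,\infty)$, and $\chi''=-1$ on $(-R,2R)$. Therefore, for $z\ge0$,
\[
\E\chi(z+X)-\chi(z)\le-\tfrac12\E[X^2;|X|\le R]\ind\{z\le R\}\le-\tfrac{19}{40}\ind\{z\le R\}.
\]
Summing up to time $\tau\wedge n$ and using $|\chi(z)|\le3R|z|$, we get
\begin{equation}\label{eq:green}
\sum_{k<n}\mu_k(R)\le\tfrac{40}{19}\big(\chi(x)-\E\chi(Z_{\tau\wedge n})\big)\le7RU_n,\quad R\ge\rho.
\end{equation}
Splitting according to the size of the last jump, we also have
\begin{equation}\label{eq:over}
U_n-x\le\rho+\E\Big[|X|\sum_{k<n}\mu_k(|X|);|X|>\rho\Big].
\end{equation}
By \eqref{eq:green}, the right hand side is at most $\rho+7U_nL(\rho)=\rho+\frac7{20}U_n$. This proves that $V(x)\le2(x+\rho)$. Next, \eqref{eq:green} and the strong Markov property at the first visit to $[0,R]$ give $\sum_k\mu_k(R)\le28R\min\{R,x+\rho\}$. Inserting this in \eqref{eq:over} and using \eqref{eq:rho}, we obtain the second bound in \eqref{eq:V}.

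Since $\pr(\tau>k)\le\mu_k(R)+V(x)/R$, inequality \eqref{eq:Etau} follows from \eqref{eq:green} with $R=\max\{\sqrt n,\rho\}$. The upper bounds in \eqref{eq:basic} are now immediate. For the lower bound note that
\[
\E[V(Z_n);\tau>n]=U_n+\E[\xi;\tau>n]=V(x).
\]
Moreover, by \eqref{eq:V} and the equality $\E Z_{\tau\wedge n}^2=x^2+\E[\tau\wedge n]$,
\begin{align*}
\E[V^2(Z_n);\tau>n]&\le8\E[Z_n^2+n;\tau>n]\\
&\le8\big(x^2+2\E[\tau\wedge n]\big)\le8V(x)\big(V(x)+16\sqrt n\big).
\end{align*}
The Cauchy-Schwarz inequality finishes the proof.
\end{proof}

If $|S_k|<(\sqrt n+|x-y|)/2$, then $\theta(Z_k-y)\le8\theta(x-y)$. Applying Lemma~\ref{lem:max} with $\eta=\tau\wedge n$ to the opposite event, we get
\begin{equation}\label{eq:weighted}
\E[\theta(Z_k-y);\tau>k]\le C\theta(x-y)\big(\pr(\tau>k)+p\big),\quad 0\le k\le n,\ n\ge\rho^2.
\end{equation}

We next estimate the mass near the boundary. We use time reversal, as in~\cite{DTW26}, but on the scale $\rho$. Put $b:=\max\{\sqrt n,x/2\}$ and note that $b\ge(\sqrt n+x)/3$.

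\begin{lemma}\label{lem:boundary}
For all $k\ge1$ and $R\ge\rho$,
\begin{equation}\label{eq:mu1}
\mu_k(R)\le C\pr(\tau>k/3)\min\{1,R^2/k\}.
\end{equation}
If $n\ge\rho^2$, $n/3\le k\le n$ and $\rho\le R\le b$, then
\begin{equation}\label{eq:mu2}
\mu_k(R)\le Cp\,\theta(x)R^2/n.
\end{equation}
\end{lemma}
\begin{proof}
Inequality \eqref{eq:mu1} is trivial for $k\le9R^2$. For $k>9R^2$ we split the $k$ steps into three blocks of lengths $j$, $k-2j$ and $j$, where $j=\lceil k/3\rceil$. Then $j\ge\rho^2$ and $k-2j\ge k/4$. On the event $\{Z_k\le R,\tau>k\}$ the following hold.
\begin{itemize}
\item The first block satisfies $\tau>j$.
\item The reversed last block $\widehat S_i=S_{k-i}-S_k$ satisfies $\widehat\tau_R>j$. By Lemma~\ref{lem:basic}, this has probability at most $CR/\sqrt k$.
\item Given the other two blocks, the sum of the middle block lies in a fixed interval of length $R$. By \eqref{eq:conc}, this has probability at most $CR/\sqrt k$.
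\end{itemize}
Multiplying the three bounds gives \eqref{eq:mu1}.

If $x\le2\sqrt n$, then $\theta(x)\ge1/27$, and \eqref{eq:mu2} follows from \eqref{eq:mu1} and \eqref{eq:basic}. Let $x>2\sqrt n$. Then $p=1$, and $Z_k\le R$ implies $|S_k|\ge x/2$. For $k\le9R^2$ it is enough to apply Lemma~\ref{lem:max}. For $k>9R^2$, one of the three block sums has absolute value at least $x/6\ge(\sqrt n+x)/12$.

If this happens in one of the first two blocks, that block contributes the factor $C\theta(x)$ by Lemma~\ref{lem:max}. We then apply \eqref{eq:conc} to the other of these two blocks and treat the last block as before. If it happens in the last block, then Lemma~\ref{lem:max} with $\eta=\widehat\tau_R\wedge n$ gives the factor $C\theta(x)R/\sqrt n$, and we apply \eqref{eq:conc} to the middle block.
\end{proof}

\begin{lemma}\label{lem:exit}
Let $n\ge\rho^2$. Put $m=\lf n/2\rf$ if $x\le2\sqrt n$ and $m=0$ otherwise. Then, with $s=\sqrt{n-\tau+1}$,
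\begin{equation}\label{eq:exit1}
\E\big[L(s)+\min\{1,\xi/s\};m<\tau\le n\big]\le CpL_n\theta(x).
\end{equation}
If $x\le2\sqrt n$, then also
\begin{equation}\label{eq:exit2}
\E[\xi(\tau\wedge n)]\le Cn^{3/2}pL_n.
\end{equation}
\end{lemma}
\begin{proof}
We first consider the event $B=\{\lf n/2\rf<\tau\le n\}$. Let $\lf n/2\rf\le k<n$ and $M=\max_{i\le n-k}|S_{k+i}-S_k|$. If $k<\tau\le n$, then $Z_k\le M$. By \eqref{eq:mu2}, Doob's inequality and Lemma~\ref{lem:max},
\begin{align*}
\pr(k<\tau\le n)&\le\E[\mu_k(M\vee\rho);M\le b]+\pr(\tau>k)\pr(M>b)\\
&\le Cp\,\theta(x)\frac{n-k+\rho^2}{n}.
\end{align*}
Thus $\pr(B,s^2\le t)\le Cp\,\theta(x)\min\{1,t/n\}$ for $t\ge\rho^2/400$. We have $L(s)\le\min\{1,\sqrt nL_n/s\}$ and $\sqrt nL_n\ge\rho/20$, so
\begin{align*}
\E[L(s);B]&\le\int_0^1\pr\big(B,s^2\le nL_n^2/z^2\big)dz\\
&\le Cp\,\theta(x)\int_0^1\min\{1,L_n^2/z^2\}dz\le CpL_n\theta(x).
\end{align*}
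We turn to $\min\{1,\xi/s\}$. If $|X_\tau|\le\rho$, it is at most $20L(s)$ by \eqref{eq:rho}. By \eqref{eq:mu2}, jumps with $\rho<|X_\tau|\le b$ contribute at most
\[
\frac{Cp\,\theta(x)}{n}\sum_{k=\lf n/2\rf}^{n-1}\E\Big[X^2\min\Big\{1,\frac{|X|}{\sqrt{n-k}}\Big\}\Big]
\le\frac{Cp\,\theta(x)}{n}\sum_{j=1}^n\frac{\sqrt nL_n}{\sqrt j}\le CpL_n\theta(x).
\]
Longer jumps contribute at most $\E[\tau\wedge n]\eps(b)\le CpL_n\theta(x)$.

To finish the proof of \eqref{eq:exit1}, we must treat $x>2\sqrt n$ and $\tau\le n/2$. Here $p=1$ and $s\ge\sqrt{n/2}$. Let $\eta=\min\{k:Z_k\le\sqrt n\}$. By Lemma~\ref{lem:max}, $\pr(\tau\le n)\le\pr(\eta\le n)\le C\theta(x)$, which takes care of $L(s)$. By \eqref{eq:basic},
\[
\E[\xi;\eta<\tau\le n]\le\E[w(Z_\eta);\eta\le n,\eta<\tau]\le C\sqrt nL_n\theta(x).
\]
If $\eta=\tau$, then $|X_\tau|\ge Z_{\tau-1}>\sqrt n$. Therefore
\[
\pr(\eta=\tau\le n)\le\sum_{k<n}\big(\pr(Z_k\le x/2)\eps(\sqrt n)+\eps(x/2)\big)\le CL_n\theta(x),
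\]
and \eqref{eq:exit1} follows.

Now let $x\le2\sqrt n$, so that $V(x)\le6\sqrt n\,p$. By \eqref{eq:basic},
\[
\E[\xi;\tau>n]=\E[w(Z_n);\tau>n]\le48L_n\big(V(x)+\sqrt n\,\pr(\tau>n)\big)\le C\sqrt n\,pL_n.
\]
Finally, by \eqref{eq:mu1},
\begin{align*}
\E[\xi\tau;\tau\le n]&\le\rho\,\E[\tau\wedge n]+\sum_{k<n}(k+1)\E\big[|X|\mu_k(|X|);|X|>\rho\big]\\
&\le\rho\,\E[\tau\wedge n]+C\,\E\big[|X|\min\{n,X^2\}\big]\sum_{k<n}\pr(\tau>k/3)\\
&\le C\sqrt nL_n\E[\tau\wedge n].
\end{align*}
These two bounds give \eqref{eq:exit2}.
\end{proof}

\subsection{Comparison with Brownian motion.}
For $n\ge\rho^2$ define the corrected starting point by $x_n:=V(x)$ if $x\le2\sqrt n$ and $x_n:=x$ otherwise. By \eqref{eq:basic},
\begin{equation}\label{eq:shift}
0\le x_n-x\le C\sqrt nL_n.
\end{equation}

\begin{proposition}\label{prop:main}
For all $n\ge\rho^2$ and $x,y\ge0$,
\[
\big|\pr(Z_n>y,\tau>n)-\Psi_n(x_n,y)\big|\le CpL_n\theta(x-y).
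\]
\end{proposition}
\begin{proof}
Let $m$ and $s$ be as in Lemma~\ref{lem:exit}. For both choices of $m$ we have $\pr(\tau>m)\le Cp$. With $F_j$ from \eqref{eq:F}, the sequence $F_{n-k}(Z_k)$ is a martingale, and $F_0(Z_n)=\ind\{Z_n>y\}$ on $\{\tau>n\}$. Hence
\[
\pr(Z_n>y,\tau>n)=\E[F_{n-m}(Z_m);\tau>m]-\E[F_{n-\tau}(-\xi);m<\tau\le n].
\]
Put $D_k(z)=\E\Psi_{n-k-1}(z+X,y)-\Psi_{n-k}(z,y)$. We sum the increments of $\Psi_{n-k}(Z_k,y)$ up to time $\tau\wedge m$ and use that $\Psi_t(\cdot,y)$ is odd. This leads to
\[
\pr(Z_n>y,\tau>n)=\Psi_n(x,y)+I_1+I_2+I_3-I_4,
\]
where
\begin{align*}
I_1&=\E[F_{n-m}(Z_m)-\Psi_{n-m}(Z_m,y);\tau>m],&I_2&=\sum_{k<m}\E[D_k(Z_k);\tau>k],\\
I_3&=\E[\Psi_{n-\tau}(\xi,y);\tau\le m],&I_4&=\E[F_{n-\tau}(-\xi);m<\tau\le n].
\end{align*}
It follows from \eqref{eq:bikelis} that
\begin{equation}\label{eq:FPsi}
|F_j(z)-\Psi_j(z,y)|\le Cj\,\eps\big(\sqrt j+\big||z|-y\big|\big),\quad j\ge1,\ z\in\R.
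\end{equation}
Together with \eqref{eq:weighted}, this gives $|I_1|\le CpL_n\theta(x-y)$.

We next bound $I_4$. Put $r=\sqrt n+|x-y|$. By \eqref{eq:FPsi},
\[
|F_{n-\tau}(-\xi)|\le C\big(L(s)+\min\{1,\xi/s\}\big).
\]
This holds also for $\tau=n$, since $L(1)\ge3/8$. If $y\le r/2$, then $r\le2(\sqrt n+x)$, so $\theta(x)\le8\theta(x-y)$, and \eqref{eq:exit1} gives $|I_4|\le CpL_n\theta(x-y)$. Suppose that $y>r/2$. We have
\[
\pr(\xi>r/4,\tau\le n)\le\E[\tau\wedge n]\eps(r/4)\le CpL_n\theta(x-y).
\]
If $\xi\le r/4$, then $y-\xi>r/4$. In this case $F_0(-\xi)=0$, and for $\tau<n$ inequality \eqref{eq:FPsi} yields
\[
|F_{n-\tau}(-\xi)|\le CL_n\theta(x-y)+Ce^{-r^2/(32n)}\min\{1,\xi/s\}.
\]
Since $e^{-r^2/(32n)}\le C\theta(x-y)$, \eqref{eq:exit1} again gives $|I_4|\le CpL_n\theta(x-y)$.

If $x>2\sqrt n$, then $I_2=I_3=0$ and we are done. So let $x\le2\sqrt n$, which implies $\theta(y)\le27\theta(x-y)$. For $t\in[n/2,n]$, $z\ge0$, $h\in\R$ and $a=\sqrt n+|z-y|$ we have
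\begin{equation}\label{eq:taylor}
\Big|\Psi_t(z+h,y)-\sum_{i=0}^2\frac{h^i}{i!}\partial_z^i\Psi_t(z,y)\Big|\le C\min\Big\{\frac{h^2}{a^2},\frac{|h|^3}{a^3}\Big\}.
\end{equation}
Indeed, $|\partial_z^i\Psi_t(z',y)|\le Ca^{-i}$ for $|z'-z|\le a/2$ and $i\le3$. So we may use Taylor's formula if $|h|\le a/2$, and bound each term separately otherwise.

Now $\Psi_{n-k}(z,y)=\E\Psi_{n-k-1}(z+N,y)$ with a standard normal $N$. Applying \eqref{eq:taylor} to $h=X$ and to $h=N$, we get
\[
|D_k(z)|\le C\eps(a)+Ca^{-3}\le C\eps(a)=Cn^{-1}L_n\theta(z-y).
\]
By \eqref{eq:weighted} and \eqref{eq:basic}, it follows that $|I_2|\le CpL_n\theta(x-y)$.

At $z=0$ the Taylor polynomial in \eqref{eq:taylor} equals $2h\ph_t(y)$. Since $\xi\le|X_\tau|$,
\[
\big|I_3-2\E[\xi\ph_{n-\tau}(y);\tau\le m]\big|\le C\,\E[\tau\wedge n]\,\eps(\sqrt n+y)\le CpL_n\theta(y).
\]
Furthermore, $|\ph_{n-k}(y)-\ph_n(y)|\le Ckn^{-3/2}\theta(y)$ for $k\le m$, and $\ph_n(y)\le Cn^{-1/2}\theta(y)$. Thus \eqref{eq:exit2} implies that
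\[
|I_3-2w(x)\ph_n(y)|\le CpL_n\theta(y).
\]
Finally, $|\partial_z^2\Psi_n(z,y)|\le C\theta(y)/n$ for $0\le z\le6\sqrt n$. Hence
\begin{equation}\label{eq:linear}
\big|\Psi_n(V(x),y)-\Psi_n(x,y)-2w(x)\ph_n(y)\big|\le C\frac{w(x)V(x)}{n}\theta(y)\le CpL_n\theta(y),
\end{equation}
which completes the proof.
\end{proof}

To treat small values of $y$ we need some bounds for the density $g(u,v):=\partial_vG(u,v)=q_1(u,v)/\Psi_1(u,0)$. We have $g(u,0)=0$ and
\[
|g|+|\partial_ug|+|\partial_vg|+|\partial_u\partial_vg|\le Ce^{-|u-v|},\quad u,v\ge0.
\]
For $u\ge1$ this is clear from the definition. For $u\le1$ it follows from the formula $g(u,v)=-\int_{-1}^1\ph_1'(v+tu)dt\big/\int_{-1}^1\ph_1(tu)dt$. Integrating over $[0,v]$ or over $[v,\infty)$, we obtain
\begin{equation}\label{eq:G}
\begin{aligned}
|\partial_uG(u,v)|&\le C\min\{1,v\}e^{-|u-v|}&&\text{for all }u,v\ge0,\\
G(u,v)&\le C\min\{1,v\}e^{-|u-v|}&&\text{for }v\le\max\{u,1\},\\
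1-G(u,v)&\le Ce^{-|u-v|}&&\text{for }v\ge u.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:small}
Let $n\ge3\rho^2$, $m=\lf n/2\rf$, $x\ge0$ and $0\le y\le\sqrt n$. Then
\[
\Big|\pr(Z_n\le y,\tau>n)-\int_0^yq_n(x_m,z)dz\Big|\le CpL_n\theta(x-y)\frac{y+\rho}{\sqrt n}.
\]
\end{proposition}
\begin{proof}
We may assume that $y>0$. Put $j=n-m$, $\widehat S_i=S_{n-i}-S_n$ and $H=-\min_{0\le i\le j}\widehat S_i$. The pair $(H,\widehat S_j)$ is independent of the first $m$ steps, and
\[
\{Z_n\le y,\tau>n\}=\{H+\widehat S_j<Z_m\le y+\widehat S_j,\ \tau>m\}.
\]
Note that $H+\widehat S_j\ge0$, and that $\{H<v\}=\{\widehat\tau_v>j\}$ for $v>0$. The interval for $Z_m$ is empty unless $\widehat\tau_y>j$, and its length is at most $\sqrt n$. Applying Proposition~\ref{prop:main} at time $m$ to both its ends, we get
\begin{align*}
&\Big|\pr(Z_n\le y,\tau>n)-\int_0^y\E[q_m(x_m,v+\widehat S_j);\widehat\tau_v>j]dv\Big|\\
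&\hspace{2cm}\le CpL_n\E[\theta(y+\widehat S_j-x);\widehat\tau_y>j]\le CpL_n\theta(x-y)\frac{y+\rho}{\sqrt n}.
\end{align*}
In the last step we used \eqref{eq:weighted} and Lemma~\ref{lem:basic} for the reversed walk.

Since $q_m(x_m,0)=0$, the integrand equals
\[
\int_0^\infty\partial_zq_m(x_m,z)\,\pr(v+\widehat S_j>z,\widehat\tau_v>j)dz.
\]
The bound for $\partial_vg$ and \eqref{eq:shift} show that
\begin{equation}\label{eq:dq}
|\partial_zq_t(x_m,z)|\le Cpn^{-1}e^{-|z-x|/\sqrt n},\quad t\in\{m,n\},\ z\ge0.
\end{equation}
Since $v\le2\sqrt j$, Proposition~\ref{prop:main} allows us to replace the probability under the integral by $\Psi_j(\widehat V(v),z)$, with an error of at most
\[
CL_n\theta(z-v)\le CL_n\theta(x-y)\big(2+|z-x|/\sqrt n\big)^3.
\]
By \eqref{eq:dq}, this changes the integral by $O(pL_n\theta(x-y)/\sqrt n)$. After the replacement the integral equals
\[
\int_0^\infty q_m(x_m,z)q_j(\widehat V(v),z)dz=q_n(x_m,\widehat V(v)),
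\]
by the symmetry of $q_j$ and the Chapman-Kolmogorov equation. As $0\le\widehat V(v)-v\le C\sqrt nL_n$, \eqref{eq:dq} shows that this is $q_n(x_m,v)+O(pL_n\theta(x-y)/\sqrt n)$. It remains to integrate over $v\in(0,y]$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:nonunif} and of the corollaries.}
\begin{proof}[Proof of Theorem~\ref{thm:nonunif}]
Put $y=v\sqrt n$. The right hand side of \eqref{eq:nonunif} equals
\[
A(1+\rho^2/n)L_n\theta(x-y)\min\{1,(y+\rho)/\sqrt n\}.
\]
Assume first that $n\ge3\rho^2$. Let $x'=x_n$ if $v>1$ and $x'=x_{\lf n/2\rf}$ if $v\le1$, and put $u'=x'/\sqrt n$. By \eqref{eq:shift} and \eqref{eq:G}, we may replace $G(u,v)$ by $G(u',v)$. Since $\pr(\tau>n)\ge p/136$, it suffices to prove that
\[
D:=\pr(Z_n\le y,\tau>n)-G(u',v)\pr(\tau>n)
\]
is $O\big(pL_n\theta(x-y)\min\{1,(y+\rho)/\sqrt n\}\big)$. Set $\delta(z)=\pr(Z_n>z,\tau>n)-\Psi_n(x',z)$.

For $v>1$ we write $D=(1-G(u',v))\delta(0)-\delta(y)$ and apply Proposition~\ref{prop:main}. The first term is of the required order: if $y\le x'$, then $\theta(x)\le C\theta(x-y)$, and if $y>x'$, then $1-G(u',v)\le C\theta(x-y)$.

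For $v\le1$, Proposition~\ref{prop:small} gives the required bound for $D+G(u',v)\delta(0)$. By \eqref{eq:G}, $G(u',v)\le Cv\,\theta(x-y)$. Also $|\delta(0)|\le CpL_n$. This follows from Proposition~\ref{prop:main} and \eqref{eq:shift}, because $x'\ne x_n$ is possible only when $x>\sqrt n$, and then $p=1$.

Assume now that $n<3\rho^2$. Then $L_n\ge c$, so it is enough to bound the left hand side of \eqref{eq:nonunif} by $C\theta(x-y)\rho^2/n$. This is trivial for $|u-v|\le1$. Otherwise, by \eqref{eq:G} and Lemma~\ref{lem:max}, the left hand side is at most
\[
Ce^{-|u-v|}+\pr\big(|S_n|\ge|x-y|\,\big|\,\tau>n\big)\le C\theta(x-y)\frac{\E[\tau\wedge n]}{n\pr(\tau>n)}.
\]
Applying \eqref{eq:basic} at time $N=\lceil3\rho^2\rceil$, we get $\E[\tau\wedge n]\le CN\pr(\tau>N)\le C\rho^2\pr(\tau>n)$. This proves \eqref{eq:nonunif}.

The remaining claims follow, since $L_n\ge1/20$ for $n<\rho^2$, $L(r)\le\beta/r$ and $\rho\le20\beta$.
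\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:diffusion}]
By continuity in $y$, we may replace the event $\{Z_n\ge y\}$ by $\{Z_n>y\}$. Since $p\le2V(x)/(x+\sqrt n)$, it suffices to obtain the bound $Cp\beta/\sqrt n$. Note that $w(x)\le48\beta$ by \eqref{eq:V}.

Let $n\ge\rho^2$. For $x\le2\sqrt n$ we combine Proposition~\ref{prop:main} with \eqref{eq:linear}. For $x>2\sqrt n$ we combine it with $p=1$ and $w(x)\ph_n(y)\le C\beta/\sqrt n$.

If $n<\rho^2$, then $1<\rho/\sqrt n\le20\beta/\sqrt n$, and each of the three terms is $O(p\beta/\sqrt n)$. Indeed, $\pr(\tau>n)\le8p\rho/\sqrt n$ by \eqref{eq:Etau}, $\Psi_n(x,y)\le p$ and $w(x)\le\min\{V(x),48\beta\}$.
\end{proof}

Theorem~\ref{thm:nonunif} with $x=0$ gives \eqref{eq:upper}, and Corollary~\ref{cor:diffusion} with $x=y=0$ gives \eqref{eq:tail}.

\begin{proof}[Proof of Corollary~\ref{cor:doob}]
We may assume that $n\ge\rho^2$. The two distribution functions are $N(v)/N(\infty)$ and $N_0(v)/N_0(\infty)$, where
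\[
N(v)=\frac1{\sqrt n}\E\big[V(Z_n)\ind\{Z_n\le v\sqrt n\}\,\big|\,\tau>n\big],\qquad N_0(v)=\int_0^vzg(u,z)dz.
\]
The number $N_0(\infty)=u/\Psi_1(u,0)$ lies between $c(1+u)$ and $C(1+u)$. The right hand side of \eqref{eq:nonunif} is at most $CL_n(1+|u-v|)^{-2}$. Integrating by parts, we get, for all $v\le\infty$,
\[
\Big|\frac1{\sqrt n}\E\big[Z_n\ind\{Z_n\le v\sqrt n\}\,\big|\,\tau>n\big]-N_0(v)\Big|\le CL_n(1+u).
\]
Since $0\le V(z)-z\le48L_n(z+\sqrt n)$, it follows that $\sup_v|N(v)-N_0(v)|\le CL_nN_0(\infty)$. The two distribution functions differ by at most $2\sup_v|N(v)-N_0(v)|/N_0(\infty)$, which proves the claim.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}
Suppose that \eqref{eq:lower} fails for every $A$. Then there is a sequence of pairs, each consisting of a law of $X$ with $\sigma=1$ and a time $n$, along which
\begin{equation}\label{eq:contra}
L_n\to0\quad\text{and}\quad\Delta_n=o(L_n).
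\end{equation}
All limits below are taken along this sequence. The symbols $O(\cdot)$ and $o(\cdot)$ may now depend on fixed auxiliary parameters, while $C$ and $c$ remain absolute.

We take $x=0$ and write $V=V(0)=\E\xi$ and $\lambda=\sqrt nL_n$. Since $\lambda\ge3/8$, we have $n\to\infty$ and $1/n=o(L_n)$. Eventually $\rho\le20\lambda=o(\sqrt n)$ and $p=V/\sqrt n$. By Proposition~\ref{prop:main} and \eqref{eq:linear}, for every fixed $\alpha\in(0,1)$,
\begin{equation}\label{eq:bulk}
\pr(S_k>y,\tau>k)=2V\ph_k(y)+O(pL_n)\quad\text{uniformly in }\alpha n\le k\le n,\ y\ge0.
\end{equation}
Put $h_t(z):=-\ph_t'(z)\ind\{z>0\}$. For $z>0$ the function $t\mapsto h_t(z)$ is the density of the first passage time of Brownian motion over the level $z$. Hence
\begin{equation}\label{eq:passage}
\int_0^Th_t(z)h_{T-t}(z')dt=h_T(z+z'),\quad z,z'>0.
\end{equation}

\subsection{Long jumps, overshoots and skewness.}
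\begin{lemma}\label{lem:mean}
Under \eqref{eq:contra},
\begin{equation}\label{eq:mean}
\E[\xi\tau;\tau\le n]=o(nVL_n)\quad\text{and}\quad\E\big[|X|^3;-\sqrt n\le X<0\big]\sim\lambda/2.
\end{equation}
\end{lemma}
\begin{proof}
Fix $T\in(1,2]$. For $t\in[0,1]$ put $\kappa(t)=\sqrt{T/(T-t)}-1$ and
\[
f(t,z)=\begin{cases}\sqrt{\pi T/2}\,\Psi_{T-t}(z,0)-z,&z\ge0,\\ \kappa(t)z,&z<0.\end{cases}
\]
Then $f(t,\cdot)$ is twice continuously differentiable, and $\partial_z^2f=-\sqrt{2\pi T}\,h_{T-t}(z)$. For $z\ge0$ we have $\partial_tf=-\frac12\partial_z^2f$, and $\partial_t^2f$ is bounded. The function $f(1,\cdot)$ is Lipschitz, and its mean under the Rayleigh law is
\[
\int_0^\infty\big(\sqrt{2\pi T}\ph_{T-1}(z)-1\big)e^{-z^2/2}dz=0.
\]
Integrating by parts and using Theorem~\ref{thm:nonunif}, we therefore get
\begin{equation}\label{eq:wass}
\begin{split}
\E[f(1,S_n/\sqrt n);\tau>n]&=O\Big(p\int_0^\infty\min\{\Delta_n,L_nv^{-2}\}dv\Big)\\
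&=O\big(p\sqrt{\Delta_nL_n}\big)=o(pL_n).
\end{split}
\end{equation}

We now compute the same expectation in another way. Define a measure on $[0,1]\times[0,\infty)$ and a function by
\[
\Lambda_n=\frac1{np}\sum_{k<n}\pr\Big(\Big(\frac{k+1}n,\frac{S_k}{\sqrt n}\Big)\in\cdot\,,\tau>k\Big),\qquad
J^{(n)}(v)=\int h_{T-t}(z+v)\Lambda_n(dt,dz).
\]
We sum the increments of $f(k/n,S_k/\sqrt n)$ up to time $\tau\wedge n$ and use Taylor's formula with the integral remainder. Writing $\widetilde X=X/\sqrt n$, we obtain
\begin{multline}\label{eq:dynkin}
\frac1p\E[f(1,S_n/\sqrt n);\tau>n]=\frac1V\E[\kappa(\tau/n)\xi;\tau\le n]\\
+n\sqrt{2\pi T}\,\E\int_0^{\widetilde X}(\widetilde X-v)\big(J^{(n)}(0)-J^{(n)}(v)\big)dv+O(1/n).
\end{multline}
By \eqref{eq:Etau}, the terms of $\Lambda_n$ with $k<\alpha n$ have total mass at most $8\sqrt\alpha+o(1)$. Together with \eqref{eq:bulk}, this shows that $\Lambda_n$ converges weakly to $2h_t(z)\,dt\,dz$. The functions
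\[
(t,z)\mapsto\frac{h_{T-t}(z+v)-h_{T-t}(z)}{\min\{1,|v|\}},\quad v\ne0,
\]
are uniformly bounded, and they are uniformly Lipschitz on $[0,1]\times[\alpha,\infty)$ for each $\alpha>0$. So their integrals with respect to $\Lambda_n$ converge uniformly in $v$. Put
\begin{gather*}
J_T(v)=2\int_0^1\!\!\int_0^\infty h_t(z)h_{T-t}(z+v)\,dz\,dt,\\
K_T(a)=\sqrt{2\pi T}\int_0^a(a-v)\big(J_T(0)-J_T(v)\big)dv.
\end{gather*}
Since $n\E\min\{\widetilde X^2,|\widetilde X|^3\}=L_n$, we conclude from \eqref{eq:wass} and \eqref{eq:dynkin} that
\begin{equation}\label{eq:balance}
\frac1V\E[\kappa(\tau/n)\xi;\tau\le n]+n\E K_T(\widetilde X)=o(L_n).
\end{equation}

By \eqref{eq:passage}, extending the time integral in $J_T(v)$ to $[0,T]$ gives $\int_{|v|}^\infty h_T(z)dz=\ph_T(v)$. Thus
\[
J_T(v)=\ph_T(v)-2\int_1^T\!\!\int_0^\infty h_t(z-v)h_{T-t}(z)\,dz\,dt.
\]
For $t\ge1$ we have $|h_t(z-v)-h_t(z)|\le C\min\{1,|v|\}$. Also $\int_1^T\!\int_0^\infty h_{T-t}(z)\,dz\,dt\le\sqrt{T-1}$. Consequently,
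\[
K_T(a)\ge\int_0^a(a-v)\big(1-e^{-v^2/(2T)}\big)dv-C\sqrt{T-1}\min\{a^2,|a|^3\}.
\]
The integral is at least $c\min\{a^2,a^4\}$, and $\kappa(t)\ge t/4$. So \eqref{eq:balance} yields
\[
\frac{\E[\xi\tau;\tau\le n]}{nV}+n\E\min\{\widetilde X^2,\widetilde X^4\}\le\big(C\sqrt{T-1}+o(1)\big)L_n.
\]
The left hand side does not depend on $T$, so it is $o(L_n)$. This proves the first claim. It also shows that
\begin{equation}\label{eq:nolong}
\E[X^2;|X|>\alpha\sqrt n]=o(L_n)\quad\text{for every fixed }\alpha>0.
\end{equation}

Now take $T=2$. Then $\kappa(t)\le t$, so \eqref{eq:balance} and the first claim give $n\E K_2(\widetilde X)=o(L_n)$. Differentiating the identity
$\int_0^\infty h_t(z)\ph_s(z)dz=\frac{\sqrt s}{2\pi\sqrt t(t+s)}$ in $s$ and using $\ph_s''=2\partial_s\ph_s$, we find
\[
J_2'(0)=-2\int_0^1\!\!\int_0^\infty h_t(z)\ph_{2-t}''(z)\,dz\,dt=\frac1{2\pi}\int_0^1\frac{1-t}{\sqrt{t(2-t)}}dt\ne0.
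\]
Hence $K_2(a)/a^3$ has a non-zero limit as $a\to0$. Moreover $|K_2(a)|\le C\min\{a^2,|a|^3\}$. In view of \eqref{eq:nolong}, we obtain $\E[X^3;|X|\le\sqrt n]=o(\lambda)$. On the other hand, \eqref{eq:nolong} gives $\E[|X|^3;|X|\le\sqrt n]\sim\lambda$. Taking the difference proves the second claim.
\end{proof}

\subsection{Excluding lattice behaviour.}
The two relations in \eqref{eq:mean} do not yet contradict each other: both hold for the simple random walk. We now show that \eqref{eq:contra} rules out walks of this kind.

\begin{lemma}\label{lem:lattice}
Under \eqref{eq:contra}, for every fixed $K\ge1$ we have $|\psi(\omega)|^n\to0$ uniformly in $1/\rho\le|\omega|\le K/\lambda$.
\end{lemma}
\begin{proof}
Otherwise, along a subsequence, there are $\omega$ in this range with $|\psi(\omega)|^n\ge\delta$ for a fixed $\delta>0$. Put
\[
Y=e^{i\omega X}/\psi(\omega),\qquad M_k=e^{i\omega S_k}/\psi^k(\omega).
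\]
Then $M_k$ is a martingale, $|M_k|\le1/\delta$ for $k\le n$, and $\E|Y-1|^2=|\psi(\omega)|^{-2}-1=O(1/n)$. Hence the complex number $\gamma:=\sqrt n\,\E[XY]=\sqrt n\,\E[X(Y-1)]$ is bounded. Let $\alpha_n=\sqrt{L_n}$. Splitting at $|X|=\alpha_n\sqrt n$, we get
\begin{gather*}
|\E[X^2Y]-1|=O(\alpha_n+L_n/\alpha_n)=o(1),\\
\E[\xi^2;\tau\le n]\le\alpha_n\sqrt nV+\E[\tau\wedge n]L_n/\alpha_n=o(np).
\end{gather*}
Consider the function
\[
f(t,z)=e^{-\gamma z+\gamma^2t/2}\,\ph_{2-t}'(z)/\ph_2''(0),\quad t\in[0,1],\ z\in\R.
\]
It solves $\partial_tf+\gamma\partial_zf+\frac12\partial_z^2f=0$, with $f(t,0)=0$ and $\partial_zf(0,0)=1$. The function and each of its derivatives are $O(e^{-|z|})$. By Taylor's formula,
\[
\E\big[Yf(t+1/n,z+X/\sqrt n)\big]=f(t,z)+o(1/n)
\]
uniformly in $t\le1-1/n$ and $z$. Summing up to time $\tau\wedge n$ and using \eqref{eq:basic}, we obtain
\begin{equation}\label{eq:twisted}
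\E[M_nf(1,S_n/\sqrt n);\tau>n]=-\E[M_\tau f(\tau/n,-\xi/\sqrt n);\tau\le n]+o(p).
\end{equation}

We have $-f(t,-z)=z+O(tz+z^2)$ for $z\ge0$. By \eqref{eq:exit2} and the bound for $\E[\xi^2;\tau\le n]$, the right hand side of \eqref{eq:twisted} equals $n^{-1/2}\E[M_\tau\xi;\tau\le n]+o(p)$. Next, $\E|M_{\tau\wedge n}-1|^2=O(\E[\tau\wedge n]/n)=O(p)$, so the Cauchy-Schwarz inequality gives $\E[|M_\tau-1|\xi;\tau\le n]=o(\sqrt n\,p)$. Finally, $\E[\xi;\tau\le n]\sim V$ by \eqref{eq:exit2}. Thus the right hand side of \eqref{eq:twisted} is $p+o(p)$.

On the other hand, $1/(20L_n)\le|\omega|\sqrt n\le K/L_n$. So the function $z\mapsto e^{i\omega\sqrt nz}f(1,z)$ has total variation $O(1/L_n)$, and an integration by parts shows that its mean under the Rayleigh law is $O(L_n)$. The left hand side of \eqref{eq:twisted} is therefore $O\big(p(L_n+\Delta_n/L_n)\big)=o(p)$. This is a contradiction.
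\end{proof}

\begin{lemma}\label{lem:smooth}
Fix $\alpha\in(0,1/4]$ and put $l=\lf\alpha n\rf$. Let $\zeta$ be independent of the walk and normal, with mean zero and standard deviation $d=\sqrt nL_n^{2/3}$. Under \eqref{eq:contra},
\[
\sup_z\big|\pr(S_l\le z)-\pr(S_l+\zeta\le z)\big|=o(L_n).
\]
\end{lemma}
\begin{proof}
Eventually $d\ge\rho$, so by \eqref{eq:conc} the density of $S_l+\zeta$ is at most $C/\sqrt l$. Fix $K\ge1$. By Esseen's smoothing inequality, see~\cite[Chapter V]{Petrov}, the supremum does not exceed
\[
C\int_{-K/\lambda}^{K/\lambda}|\psi(\omega)|^l\,\frac{1-e^{-d^2\omega^2/2}}{|\omega|}d\omega+\frac{C\lambda}{K\sqrt l}.
\]
By \eqref{eq:psi}, the integral over $|\omega|\le1/\rho$ is at most $Cd^2/l=o(L_n)$. Let $k=\lf l/4\rf$ and let $S_k'$ be an independent copy of $S_k$. Using \eqref{eq:conc} with $R=20\lambda$, we get
\begin{align*}
\int_{-K/\lambda}^{K/\lambda}|\psi(\omega)|^{2k}d\omega&\le C\int_\R|\psi(\omega)|^{2k}e^{-\lambda^2\omega^2/(2K^2)}d\omega\\
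&\le\frac{CK}\lambda\E e^{-K^2(S_k-S_k')^2/(2\lambda^2)}\le\frac{CK}{\sqrt k}.
\end{align*}
By Lemma~\ref{lem:lattice}, $|\psi(\omega)|^{l-2k}\to0$ uniformly in $1/\rho\le|\omega|\le K/\lambda$. The integral over this range is thus $o(\rho/\sqrt n)=o(L_n)$. Since $\lambda/\sqrt l=O(L_n)$ and $K$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:main}.}
We show that the negative jumps found in Lemma~\ref{lem:mean} produce larger overshoots than the same lemma allows. Put $m=\lf n/2\rf$, $j=n-m$, $I=(\sqrt n,2\sqrt n]$ and
\[
W(z)=\E\big[|z+S_{\tau_z}|;\tau_z\le j\big]\ \text{ for }z\in I,\qquad W(z)=0\ \text{ otherwise}.
\]
By \eqref{eq:basic}, $0\le W\le C\lambda$. On $I$ the function $z+W(z)=\E[z+S_j;\tau_z>j]$ is non-decreasing, so the total variation of $W$ is at most $C\sqrt n$. The Markov property and the first relation in \eqref{eq:mean} give
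\begin{equation}\label{eq:Wsmall}
\E[W(S_m);\tau>m]\le\E[\xi;m<\tau\le n]=o(VL_n)=o(p\lambda).
\end{equation}

We first bound the integral of $W$ from below. Decomposing according to $\tau_z=k+1$, substituting $v=z+S_k$ and reversing time, we get
\[
\int W(z)dz=\sum_{k<j}\int_0^\infty\pr(v+\widehat S_k\in I,\widehat\tau_v>k)\,\E(v+X)^-dv.
\]
Let $n/4\le k<j$ and $v\le\sqrt n$. Then $v\le\widehat V(v)\le4\sqrt n$. By Proposition~\ref{prop:main}, the probability above equals
\[
\int_Iq_k(\widehat V(v),z)dz+O\big(L_n\widehat V(v)/\sqrt n\big).
\]
Since $q_k(a,z)=2\ph_k(z)e^{-a^2/(2k)}\sinh(az/k)$, this is eventually at least $cv/\sqrt n$. The second relation in \eqref{eq:mean} now implies that
\begin{equation}\label{eq:Wint}
\int W(z)dz\ge c\sqrt n\int_0^{\sqrt n}v\,\E(v+X)^-dv\ge c\sqrt n\,\lambda.
\end{equation}

Take $\alpha$, $l$, $d$ and $\zeta$ as in Lemma~\ref{lem:smooth} and put $\overline W=W*\ph_{l+d^2}$. Uniformly in $z$,
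\[
\E W(z+S_l)=\E W(z+S_l+\zeta)+o(\lambda)=\overline W(z)+o(\lambda).
\]
The first equality follows from Lemma~\ref{lem:smooth} and the bound on the variation of $W$. The second follows from \eqref{eq:bikelis}, since $W*\ph_{d^2}$ has total variation at most $d^{-1}\int W(z)dz=O(\lambda L_n^{-2/3})$. In the same way, $\overline W$ has total variation $O(\lambda)$. Using \eqref{eq:bulk} at time $m-l$, we conclude that
\[
\E[W(S_m);\tau>m-l]=2V\int W(z)\,(h_{m-l}*\ph_{l+d^2})(z)dz+o(p\lambda).
\]
We have $h_{m-l}\ge c/n$ on $[\sqrt n,3\sqrt n]$ and $l+d^2\le n$. So the convolution is at least $c/n$ on $I$, and by \eqref{eq:Wint} the main term is at least $cp\lambda$. Also, by \eqref{eq:bulk}, $\pr(m-l<\tau\le m)\le(C\alpha+o(1))p$. Since $W\le C\lambda$, we arrive at
\[
\E[W(S_m);\tau>m]\ge\big(c-C\alpha+o(1)\big)p\lambda,
\]
where $c$ and $C$ do not depend on $\alpha$. For small $\alpha$ this contradicts \eqref{eq:Wsmall}. Hence \eqref{eq:contra} is impossible, and \eqref{eq:lower} is proved.\qed

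\end{document}
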